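\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{han}{Han's theorem}

\begin{document}

\title{A short proof of Han's theorem on perfect matchings in hypergraphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be the smallest prime factor of $k$. Han proved that a $k$-uniform hypergraph on $n\in k\mathbb N$ vertices with independence number at most $n/p$ and minimum codegree at least $(1/p+o(1))n$ has a perfect matching. His proof rests on a structure theorem obtained by lattice-based absorption. We give a two-page proof from first principles. It shows that minimum codegree $\max\{n/p,\alpha(H)\}+O_k(\log n)$ suffices, where $\alpha(H)$ is the independence number.
\end{abstract}

\maketitle

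\section{Introduction}

Let $H$ be a $k$-graph, that is, a $k$-uniform hypergraph. A \emph{neighbour} of a $(k-1)$-set $S$ is a vertex $v$ such that $S\cup\{v\}$ is an edge. The \emph{minimum codegree} $\delta(H)$ is the least number of neighbours of a $(k-1)$-set. The \emph{independence number} $\alpha(H)$ is the largest size of a vertex set containing no edge.

R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} showed that, for large $n\in k\mathbb N$, the minimum codegree that forces a perfect matching is $n/2-O(k)$. Han~\cite[Theorem 1.2]{Han} found the asymptotic threshold when large independent sets are forbidden.

\begin{han}
Let $k\ge3$, let $p$ be the smallest prime factor of $k$, let $\gamma>0$, and let $n\in k\mathbb N$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with $\alpha(H)\le n/p$ and $\delta(H)\ge(1/p+\gamma)n$ has a perfect matching.
\end{han}

The only previous proof that we know of is Han's. It deduces the result from the structure theorem of~\cite{HanDec}, whose proof uses a partition into reachability classes, robust edge-lattices, a lattice-based absorbing lemma, a lemma on coset groups due to Keevash, Knox and Mycroft~\cite{KKM}, and the near-perfect matching theorem of~\cite{HanNear}. The related structure theorems of~\cite{KKM} and of Han and Treglown~\cite{HT} also use lattices. The former depends on the Keevash--Mycroft theory~\cite{KM}, and the latter on reachability and lattice-based absorption.

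We prove the following stronger statement without using any earlier result.

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $p$ be the smallest prime factor of $k$, and let $n$ be a positive multiple of $k$. Every $n$-vertex $k$-graph $H$ with
\[
\delta(H)\ \ge\ \max\{n/p,\ \alpha(H)\}+2^{k+1}k^4\lceil k\ln n\rceil
\]
has a perfect matching.
\end{theorem}

Han's theorem follows because the last term is at most $\gamma n$ for large $n$. The other perfect matching theorem of~\cite{Han}, Theorem 1.3 there, was proved by a second application of the structure theorem. It turns out to be a special case of the first, so its error term also improves from $\gamma n$ to $O(\log n)$. Here $K_4^-$ is the $3$-graph with four vertices and three edges.

\begin{corollary}\label{cor}
Let $n$ be a positive multiple of $3$. Every $n$-vertex $3$-graph $H$ with no induced $K_4^-$ and with $\delta(H)\ge n/3+1296\lceil3\ln n\rceil$ has a perfect matching.
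\end{corollary}

The remaining results of~\cite{Han}, on near-perfect matchings and tilings, do not use the structure theorem, and we do not revisit them.

\subsection*{What is new}
There are two new steps.
\begin{enumerate}
\item We construct an absorbing set and a vertex partition at the same time (Lemma~\ref{lem:abs}). We start from $O_k(\log n)$ disjoint $(k-1)$-sets and glue them together until many disjoint families define \emph{exactly} the same partition. We never count absorbers, so there are no reachability parameters, concentration inequalities or hierarchies of constants.
\item We settle divisibility by observing that, among any $p$ sets of size $k-1$, two have a common neighbour. This replaces the lattices and the coset group.
\end{enumerate}

Several ideas are borrowed. The absorbing method, absorbing sets of logarithmic size, and Lemma~\ref{lem:almost} come from~\cite{RRS}. Observation~\eqref{eq:glue} is the concatenation step in the reachability arguments of Lo and Markstr\"om~\cite{LM}. The plan of partitioning the vertices and storing edges to correct residues later follows~\cite{KKM,HanDec}. The pigeonhole and coprimality step is a concrete counterpart of Han's argument in the coset group~\cite{Han}.

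\subsection*{Notation}
Throughout, $H$ is a $k$-graph on a set $V$ of $n\ge k\ge2$ vertices, and
\[
t=k^3,\qquad \ell=\lceil k\ln n\rceil,\qquad m=2^kkt\ell .
\]
Thus the error term in Theorem~\ref{thm:main} is $2m$.

\section{Two lemmas}

The first lemma is a form of~\cite[Fact 2.1]{RRS}. We include its proof.

\begin{lemma}\label{lem:almost}
If $\delta(H)\ge n/k$, then $H$ has a matching that misses fewer than $k(k-1)$ vertices.
\end{lemma}

\begin{proof}
Otherwise a maximum matching $M$ misses $k$ disjoint $(k-1)$-sets $S_1,\dots,S_k$. All their neighbours are covered by $M$. There are at least $n>k|M|$ pairs $(i,v)$ with $v$ a neighbour of $S_i$, so for some $e\in M$ more than $k$ of these pairs have $v\in e$. They form a bipartite graph between $\{1,\dots,k\}$ and $e$ that is too large to be a star. It therefore contains pairs $(i,v)$ and $(j,w)$ with $i\ne j$ and $v\ne w$. Replacing $e$ by $S_i\cup\{v\}$ and $S_j\cup\{w\}$ enlarges $M$, a contradiction.
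\end{proof}

Call a vertex set \emph{matchable} if it is a disjoint union of edges. A set $B$ \emph{absorbs} a vertex $v\notin B$ if $B\cup\{v\}$ is matchable. For example, a $(k-1)$-set absorbs exactly its neighbours. We use the following observation.
\begin{equation}\label{eq:glue}
\parbox{0.85\textwidth}{\emph{If disjoint sets $B,B'$ both absorb $w$, then $B\cup B'\cup\{w\}$ absorbs every vertex outside it that is absorbed by $B$ or by $B'$.}}
\end{equation}
Indeed, one of $B,B'$ takes the new vertex and the other takes $w$.

\begin{lemma}\label{lem:abs}
If $\delta(H)\ge n/k+m$, then there is a partition $V=A\cup V_1\cup\dots\cup V_d$, with $|A|\le m$ and $|V_i|\ge\delta(H)-m$ for all $i$, such that $A\cup T$ is matchable whenever $T$ consists of exactly $t$ vertices from each $V_i$.
\end{lemma}

\begin{proof}
We shall choose $2^kt\ell=m/k$ disjoint $(k-1)$-sets, called \emph{blocks}, and then modify the blocks by the two operations below. A vertex is \emph{free} until it is used in an initial block or in an operation.
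\begin{itemize}
\item \emph{Glue} two blocks $B,B'$ at a free vertex $w$ that both absorb: replace them by the single block $B\cup B'\cup\{w\}$.
\item \emph{Retire} a block $B$: choose a free vertex $w$ that it absorbs, and set aside the matchable set $B\cup\{w\}$.
\end{itemize}
Each operation uses one free vertex and lowers the number of blocks by one. So at most $(k-1)m/k+m/k=m$ vertices are ever used, and every $(k-1)$-set always has at least $\delta(H)-m$ free neighbours. By~\eqref{eq:glue}, a block absorbs all free neighbours of the initial blocks inside it. Hence, at all times,
\begin{equation}\label{eq:large}
\text{every block absorbs at least $\delta(H)-m\ge n/k$ free vertices.}
\end{equation}
In particular, a block can always be retired.

A family of blocks is a \emph{cover} if every free vertex is absorbed by at least one of its blocks. It is \emph{exact} if every free vertex is absorbed by exactly one. Both properties persist as the set of free vertices shrinks. Any cover can be made exact: as long as two of its blocks absorb the same free vertex, glue them there. An exact cover with $j$ blocks partitions the free vertices into $j$ parts, according to which block absorbs them. By~\eqref{eq:large}, these parts are nonempty and $j\le k$.

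\smallskip
\emph{Step 1: choose $2^kt$ covers.}
We build them one after another. To build the next one, form $\ell$ blocks of size $k-1$ by drawing free vertices one at a time, uniformly at random. Suppose that a vertex $v$ is still free when the last vertex of a block is about to be drawn. Then $v$ and the other $k-2$ vertices of that block form a $(k-1)$-set with at least $n/k$ free neighbours. So, whatever was drawn before, the completed block absorbs $v$ with probability at least $1/k$. The probability that $v$ stays free and is absorbed by none of the $\ell$ blocks is therefore at most $(1-1/k)^\ell<1/n$. By the union bound, some outcome is a cover.

Now make all $2^kt$ covers exact. Give a cover with $j$ blocks the \emph{weight} $2^{-j}$. Since $j\le k$, the total weight is at least $t$.

\smallskip
\emph{Step 2: merge covers that disagree.}
Suppose that two of our covers, $\mathcal C$ and $\mathcal C'$, have the same number $j$ of blocks but give different partitions of the free vertices. Both partitions have $j$ nonempty parts, so neither refines the other. Hence some $B'\in\mathcal C'$ absorbs free vertices $w_1,w_2$ that are absorbed by distinct blocks $B_1,B_2\in\mathcal C$, respectively. Glue $B_1$ to $B'$ at $w_1$, and glue the result to $B_2$ at $w_2$. The new block and the other $j-2$ blocks of $\mathcal C$ form a cover. Make it exact, and retire the remaining blocks of $\mathcal C'$.

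We have replaced two covers of weight $2^{-j}$ by one of weight at least $2^{-(j-1)}$, so the total weight has not decreased. Repeat this for as long as possible. The process stops because the number of covers drops each time.

\smallskip
\emph{Step 3: keep $t$ covers that agree.}
The total weight is still at least $t=\sum_{j\ge1}t2^{-j}$. So for some $d$ there are $t$ covers with exactly $d$ blocks each. By Step 2 they all give the same partition. Retire every block outside these $t$ covers. Let $A$ be the set of used vertices, and let $V_1,\dots,V_d$ be the common partition of the free vertices. Then $|A|\le m$, and $|V_i|\ge\delta(H)-m$ by~\eqref{eq:large}.

The set $A$ is the disjoint union of the matchable sets that were set aside and, for each $i$, of $t$ blocks that absorb every vertex of $V_i$. Given $T$, assign one vertex of $T\cap V_i$ to each of these $t$ blocks. This shows that $A\cup T$ is matchable.
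\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We have $\delta(H)\ge\max\{n/p,\alpha(H)\}+2m$. Take the partition given by Lemma~\ref{lem:abs}. Then
\[
|V_i|\ge\max\{n/p,\alpha(H)\}+m\quad\text{for all }i,
\]
so $d<p\le k$. Also $k$ divides $|A|$, because it divides both $t$ and the size $|A|+dt$ of a matchable set $A\cup T$. It suffices to find a matching in $V\setminus A$ that misses exactly $t$ vertices of each $V_i$.

\smallskip
\emph{Reserving edges and switches.}
For $2\le i\le d$, an \emph{$i$-switch} is a pair of edges $e,f\subseteq V\setminus A$, possibly overlapping, such that
\[
|f\cap V_i|-|e\cap V_i|\ \text{ is coprime to }k,\qquad\text{and}\qquad |f\cap V_j|=|e\cap V_j|\ \text{ for all }j\notin\{1,i\}.
\]
Its vertex set is $e\cup f$. We greedily reserve, on pairwise disjoint vertex sets,
\begin{itemize}
\item $k^2$ edges inside $V_i$, called \emph{inner edges}, for each $1\le i\le d$;
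\item $k-1$ $i$-switches for each $2\le i\le d$.
\end{itemize}
These need at most $k^4+2k^3<m$ vertices in total. To see that the next choice is always possible, let $W$ be the set of vertices reserved so far. Each $V_i\setminus W$ has more than $\alpha(H)$ vertices. So it contains an edge, and in particular at least $k$ vertices.

To find an $i$-switch, choose $(k-1)$-sets $S_0,\dots,S_{p-1}\subseteq(V_1\cup V_i)\setminus W$, not necessarily disjoint, with $|S_a\cap V_i|=a$. Each has more than $n/p$ neighbours outside $A\cup W$. So two of them, $S_a$ and $S_b$ with $a<b$, have a common neighbour $w$ there. Since $0<b-a<p$, the number $b-a$ is coprime to $k$. Thus $S_a\cup\{w\}$ and $S_b\cup\{w\}$ form an $i$-switch.

\smallskip
\emph{Matching almost everything.}
Now let $W$ be the set of all reserved vertices. The $k$-graph $H-(A\cup W)$ has minimum codegree at least $n/p\ge n/k$, so Lemma~\ref{lem:almost} applies to it. Take the resulting matching, and add all inner edges and one edge from each switch. This gives a matching $M$ in $V\setminus A$. Let $u_i$ be the number of vertices of $V_i$ that $M$ misses. However the switch edges are chosen,
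\[
u_1+\dots+u_d<k(k-1)+(d-1)(k-1)k<t .
\]

\smallskip
\emph{Correcting the residues.}
Let $i\ge2$. Changing the chosen edge of an $i$-switch changes $u_i$ by a fixed number coprime to $k$, and changes no $u_j$ with $j\notin\{1,i\}$. If $X$ is a nonempty proper subset of $\mathbb Z_k$ and $r$ is coprime to $k$, then $X+r\ne X$, so $X\cup(X+r)$ is larger than $X$. Hence each $i$-switch enlarges the set of attainable values of $u_i$ modulo $k$, until all values are attainable. With $k-1$ switches for each $i\ge2$, we can therefore make all of $u_2,\dots,u_d$ divisible by $k$. Then $k$ divides $u_1$ as well, since $\sum_iu_i=n-|A|-k|M|$.

Finally, for each $i$, delete from $M$ exactly $(t-u_i)/k\le k^2$ of the inner edges in $V_i$. The remaining matching misses exactly $t$ vertices of each $V_i$. By Lemma~\ref{lem:abs}, these vertices together with $A$ form a matchable set. So $H$ has a perfect matching. \qed

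\section{The corollary, and sharpness}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $n=3s$. By Theorem~\ref{thm:main} with $k=p=3$, it suffices to show that $\alpha(H)\le s$. Suppose that $I$ is an independent set of size $s+1$. For $v\notin I$, consider the graph of pairs in $I$ that form an edge with $v$. As observed in~\cite{Han}, it is triangle-free, since a triangle together with $v$ would induce $K_4^-$. By Mantel's theorem it has at most $|I|^2/4$ edges. Counting the edges of $H$ with two vertices in $I$ gives
\[
\binom{s+1}{2}\delta(H)\le(2s-1)\frac{(s+1)^2}{4}.
\]
Hence $\delta(H)\le(2s-1)(s+1)/(2s)<s+1$, a contradiction.
\end{proof}

Two known constructions show that Theorem~\ref{thm:main} is sharp up to the logarithmic term.

The first is due to Mycroft~\cite{My}; see also~\cite[Section 4]{Han}. Label the vertices by elements of $\mathbb Z_p$, using each label at least $n/p-1$ times, so that the sum of all labels is nonzero. Let the edges be the $k$-sets whose labels sum to zero. There is no perfect matching, and $\delta(H)\ge n/p-k$. Any $k$ vertices with the same label form an edge, so $\alpha(H)\le p(k-1)$. Thus the term $n/p$ is needed.

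The second is from~\cite{RRS}. Let $k$ be odd, fix a set $X$ of odd size with $2k\le|X|\le n/2$, and let the edges be the $k$-sets that meet $X$ in an even number of vertices. There is no perfect matching, while $\alpha(H)=|X|$ and $\delta(H)\ge|X|-k$. Thus, for odd $k$, the term $\alpha(H)$ is needed throughout the range from $n/p$ to $n/2$.

\end{document}
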